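# Exact Large-Deviation Free Energy for the Radius of Gyration of an ISAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the extensive free energy of an Interacting Self-Avoiding Walk (ISAW) on the cubic lattice as a function of its radius of gyration. The formula is proved at every contact energy, with a finite-size error bound uniform in the radius. It has no adjustable coefficient: it is an explicit, invertible transform of the bulk osmotic pressure. We also prove that a compressed chain follows a local-density profile, and that swelling a globule has no extensive cost. Both facts depart from the best available fitted formula. As an application, we insert the standard equations of state. This gives the amplitude of the good-solvent compression tail, a parameter-free tail at the $\Theta$-point with $\nu_\theta=1/2$, and a closed-form coil-globule crossover.

## I. Introduction

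The size of a macromolecule fluctuates, and single-molecule imaging now gives access to whole histograms of its radius of gyration $R_g$. Interpreting them requires the free energy of a chain of $N$ monomers at a given radius $R$. This is known exactly for the ideal chain [1]. For self-avoiding chains, Lhuillier, Victor and coworkers obtained approximate forms by scaling arguments [2,3].

The most complete expression is due to Lesage, Victor, Dahirel and Barbi [4]. With $\rho=N/R^3$, $t=\rho^g$ and $g=1/(3\nu-1)$, where $\nu$ is the Flory exponent, it reads

$$\beta F=a_1Nt+a_2Nt^2+a_3(Nt)^{-q}+a_4(Nt^2)^{2/3}+c_N\ln Nt. \tag{1}$$

Seven parameters are fitted at each contact energy $\varepsilon$. The derivation assumes that dense conformations are homogeneous and that $F$ is analytic in $t$. The fits are very good except near the $\Theta$-point. There Eq. (1) implies the size exponent $\nu_\theta\simeq0.46$ instead of $1/2$, a difficulty left open in Ref. [4].

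Rigorous work has addressed other quantities: the free energy per monomer [5,6], walks confined to a box [7], stretched chains [8], and partially directed collapse [9]. We know of no rigorous determination of the free energy of the three-dimensional ISAW at fixed $R_g$.

Our purpose is to replace the extensive part of Eq. (1) by an exact expression. Let $\Pi(h)$ be the bulk osmotic pressure, in units of $k_BT$, at monomer chemical potential $h$ measured from its critical value (Sec. II). Let $\rho_m=\frac{4\pi}{3}(5/3)^{3/2}\simeq9.01$ be the value of $\rho$ for a fully packed ball, which is the largest possible as $N\to\infty$.

**Theorem 1.** *Fix any real $\varepsilon$ and any $\rho_1<\rho_m$. There is a constant $C$ such that, for all large $N$ and all $R$ with $\rho=N/R^3\le\rho_1$,*

$$\big|\ln\mathcal P_N(R_g\le R)+N I(\rho)\big|\le CN^{17/18}, \tag{2}$$

*where*

$$I(\rho)=\max_{h\ge0}\big[h-\rho^{-2/5}G(h)\big],\qquad G(h)=\frac53\Big[3\pi\int_0^h\Pi(u)\sqrt{h-u}\,du\Big]^{2/5}. \tag{3}$$

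The physical idea behind Eq. (3) is the volume approximation of Lifshitz, Grosberg and Khokhlov [10], which is also the local density approximation for trapped gases [11]. We show that it is exact for this observable on the lattice.

In Sec. II we construct the pressure and the tools needed to cut and reconnect a chain. Theorem 1 is proved in Sec. III, and swollen conformations are treated in Sec. IV. These sections use no scaling hypothesis. In Sec. V we evaluate Eq. (3) for the equations of state predicted by polymer field theory.

## II. From polygons to the ISAW equation of state

### A. Model

An ISAW is a self-avoiding walk of $N$ sites on $\mathbb Z^3$, started at the origin. Its weight is $e^{\varepsilon m}$, where $m$ counts the pairs of neighbouring occupied sites not joined by a bond. We write $Z_N$ for the total weight and $Z_N(R)$ for the weight of walks with $R_g\le R$. Thus $\mathcal P_N(R_g\le R)=Z_N(R)/Z_N$.

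We also use self-avoiding polygons, and *forests*, meaning unions of disjoint self-avoiding paths. Such a configuration with $n$ sites has weight $e^{\varepsilon m+\mu n}$ at chemical potential $\mu$. Adding or removing one site or bond changes the logarithm of this weight by at most $C\bar\mu$, where $\bar\mu=1+|\mu|$. Constants $C,c>0$ may change from line to line and depend only on $\varepsilon$ and $\rho_1$.

Let $\Xi_\ell(\mu)$ be one plus the total weight of all polygons in the cube $\{1,\dots,\ell\}^3$.

Our basic operation is the *ladder move*. Take two parallel bonds that face each other, either directly or across empty sites. Remove them and join their endpoints by two straight rails. This merges two disjoint polygons into one, or inserts a polygon into a walk.

### B. Joining polygons

Merging polygons from neighbouring boxes is a classical device [7,12]. We need the following version.

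**Lemma 1.** *Stack $q^3$ blocks of side $\ell+2$ into a cube, with $q$ even. Suppose the central cube of side $\ell$ of each block is empty or contains a polygon. These polygons can be merged into one by $O(q^3\ell)$ changes, without removing any site. The map is at most $\ell^{q^3}$-to-one.*

*Proof.* Use coordinates $\{0,\dots,\ell+1\}^3$ in each block. The lines $y=0$, $z=\ell+1$ form $q^2$ straight lines through the stack. Order them along a closed tour of the $q\times q$ grid, and join consecutive lines alternately just beyond the two ends of the stack. This gives a backbone polygon of $O(q^3\ell)$ sites.

Each given polygon has a horizontal bond in its highest plane. Draw a hairpin out of the backbone, in the plane $z=\ell+1$, that passes directly above this bond. Then apply a ladder move. The result determines the original polygon once the length of the rails is known. ∎

It follows that $\Xi_\ell^{\,q^3}\le e^{C\bar\mu\ell q^3}\,\Xi_{q(\ell+2)+2}$. Since $\Xi_L$ increases with $L$, letting $q\to\infty$ and then $\ell\to\infty$ shows that $p(\mu)=\lim_L L^{-3}\ln\Xi_L(\mu)$ exists. Moreover,

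$$\ln\Xi_\ell(\mu)\le(\ell+2)^3p(\mu)+C\bar\mu\ell. \tag{4}$$

The function $p$ is convex and nonnegative, with slope in $[0,1]$. It vanishes for very negative $\mu$, because there are at most $L^36^n$ polygons of length $n$. Polygons that fill the cube give $p\ge\mu+2\varepsilon$.

Let $\mu_c$ be the largest zero of $p$, and define

$$\Pi(h)=p(\mu_c+h),\qquad \varphi_*=\Pi'(0^+).$$

Then $\Pi=0$ for $h\le0$, and $h-C\le\Pi(h)\le h$ for $h\ge0$. The number $\varphi_*$ is the bulk density at zero pressure. It is expected to vanish in good solvent and to be positive in the globule phase.

### C. Cutting and closing

The part of a forest inside a cube, together with its *exits* (the bonds leaving the cube), is a *fragment*. A site with $2-i$ bonds, exits included, carries $i$ *ends*. Only contacts inside the cube enter the weight of a fragment.

**Lemma 2.** *For even $\ell$, the fragments in a cube of side $\ell$ with $k$ exits and $j$ ends have total weight at most*

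$$e^{C\bar\mu\ell(1+\sqrt k+j)}\;\Xi_{\ell+6}(\mu). \tag{5}$$

*Proof.* We turn each fragment into a polygon in three steps.

*(a) Removing the ends.* We use a directed form of the backbite move [13]. Take an end at $\mathbf x$ and let $\mathbf y=\mathbf x+(1,0,0)$.

- If the bond $\mathbf{xy}$ is present, delete it together with $\mathbf x$.
- Otherwise add it. It becomes an exit if $\mathbf y$ is outside the cube, and $\mathbf y$ becomes occupied if it is an empty site of the cube.
- If this addition creates a cycle or a site with three bonds, delete an old bond at $\mathbf y$, chosen on the cycle if there is one.

In every case the end either disappears or moves to a site with a larger first coordinate. After at most $\ell j$ moves no end remains, and there are at most $k+j$ exits. The moves can be undone from the initial positions of the ends and a bounded amount of data per move. This step is therefore at most $C^{\ell j}$-to-one.

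*(b) Building two tours.* Prolong each exit straight to the surface $S$ of $[-1,\ell+2]^3$, and mark the site reached. The interior of each face $s$ of $S$ is a square of even side $\ell+2$, with no marked site on its border.

The six edges of $S$ that avoid two given opposite corners form a skew hexagon. Assign to each face a different side of this hexagon that bounds it.

Consider a face with $k'\le\ell^2$ marked sites. Tile its interior by $2\times2$ cells, each regarded as a four-site polygon. Following the strip method [14], put $w=\lceil\ell/\sqrt{k'+1}\rceil$ and select:

- the row of cells along the assigned side;
- every $w$-th column of cells perpendicular to that row;
- for each marked site, at most $w$ cells joining its cell to a selected column.

This is a connected set of $O(\ell\sqrt{k'+1})$ cells. Ladder moves along a spanning tree merge them into a polygon $\Gamma_s$ through all marked sites of the face.

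Choose a border bond $e_s$ of $\Gamma_s$ along the assigned side, and use it to merge $\Gamma_s$ with the hexagon. The six mergers give one polygon $\Gamma$ on $S$.

Next translate each $\Gamma_s$ outward by one step, onto the surface of $[-2,\ell+3]^3$. Merge the translates with the hexagon of that surface, using the translates of the $e_s$. This gives a second polygon $\Gamma'$.

*(c) Closing the strands.* The marked sites are even in number and cut $\Gamma$ into arcs. Keep every second arc. Together with the strands of the fragment, these arcs form disjoint polygons.

Each of these polygons contains a bond of $\Gamma$ at a marked site. That bond lies in some $\Gamma_s$ and differs from $e_s$, so its outward translate belongs to $\Gamma'$. One ladder move per polygon merges everything into $\Gamma'$.

The result lies in a cube of side $\ell+6$. Steps (b) and (c) make $O(\ell\sqrt{k+j+1})$ changes. They leave the original cube and its exits untouched, so they are injective. ∎

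A forest with $n$ sites has at most $3n$ pairs of neighbouring sites. Cut space by a cubic grid of mesh $\ell$. Averaging over the $\ell^3$ positions of the grid shows that some position separates at most $3n/\ell$ pairs.

Now fix a grid and $K$ of its cubes, with chemical potentials $\mu_i$. Consider the forests in these cubes with at most $n$ sites, at most $J$ ends and at most $3n/\ell$ separated pairs. Their fragments satisfy $\sum k_i\le6n/\ell$, hence $\sum\ell\sqrt{k_i}\le\sqrt{6K\ell n}$. There are at most $2^{2K+6n/\ell+J}$ choices of the numbers $k_i,j_i$. By Lemma 2, with $\bar\mu=1+\max|\mu_i|$, the total weight of these forests is at most

$$\exp\!\big[C\bar\mu\,(K\ell+\sqrt{K\ell n}+J\ell+n/\ell)\big]\prod_{i=1}^K\Xi_{\ell+6}(\mu_i). \tag{6}$$

In particular, let $\Xi_L^{\varphi,\eta}$ be the weight of the forests in a cube of side $L$ with at most $\varphi L^3$ sites and $\eta L^3$ ends, where $\varphi\le1$. Then

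$$\limsup_{L\to\infty}\frac{\ln\Xi_L^{\varphi,\eta}}{L^3}\le\frac{\ln\Xi_{\ell+6}}{\ell^3}+C\bar\mu\Big(\frac1{\ell^2}+\frac{\sqrt\varphi}{\ell}+\eta\ell\Big). \tag{7}$$

Apply this to polygons opened at one bond, with $\varphi=1$ and $\eta\to0$. Together with Eq. (4), it gives

$$\ell^3p-C\bar\mu\ell^2\le\ln\Xi_{\ell+6}\le(\ell+8)^3p+C\bar\mu\ell. \tag{8}$$

Thus finite boxes determine $p$ with a controlled error. Equations (7) and (8) also show that a vanishing density of chain ends does not change the pressure. This identifies $\Pi$ with the osmotic pressure of a solution of very long chains.

### D. Low-density bounds

**Lemma 3.** *One has*

$$\Pi(h)\ge ch^5\quad(0\le h\le1),\qquad\ln Z_N\le-\mu_cN+CN^{3/4}. \tag{9}$$

*Proof.* Both bounds use the fact that dilute configurations can be superposed with few collisions.

*First bound.* Let $\varphi>\Pi'(h^+)$ be small, and put $\mu=\mu_c+h$. Polygons with more than $\varphi L^3$ sites have total weight at most $e^{-s\varphi L^3}\Xi_L(\mu+s)$. For small $s>0$ this is negligible compared with $\Xi_L(\mu)$.

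Take two polygons with at most $\varphi L^3$ sites each. Translate the second by a vector in $\{0,\dots,\lfloor L/10\rfloor\}^3$. By averaging, some vector leaves at most $7000\varphi^2L^3$ of its sites within distance one of the first polygon. Delete these sites, and open any remaining polygon at a bond.

We obtain a forest in a cube of side $1.1L$, with at most $2\varphi L^3$ sites and $O(\varphi^2L^3)$ ends. The change of weight and the number of preimages are both at most $\exp[C\varphi^2\ln(1/\varphi)L^3]$. Equations (7) and (8) give

$$2\Pi\le1.1^3(1+8/\ell)^3\,\Pi+C\big[\ell^{-2}+\sqrt\varphi/\ell+\varphi^2\ell+\varphi^2\ln(1/\varphi)\big].$$

Choosing $\ell\approx\varphi^{-3/4}$ yields $\Pi\le C(\Pi')^{5/4}$. This inequality is trivial when $\Pi'$ is not small. Hence $(\Pi^{1/5})'\ge c$ on $(0,1]$, which proves the first bound.

*Second bound.* Place $T=\lfloor L^3/14N^2\rfloor$ walks one after another, with starting points in a cube of side $L$ and no two walks within distance one. Each walk already placed forbids at most $7N^2$ starting points, so at least $L^3/2$ remain. Each forest arises at most $2^TT!\le(L^3/2)^T$ times.

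Therefore $(Z_Ne^{\mu_cN})^T\le\Xi_{L+2N}^{\varphi,\eta}(\mu_c)$, with $\varphi=1/N$ and $\eta=1/N^2$. Since $p(\mu_c)=0$, Eqs. (7) and (8) give

$$\ln Z_N+\mu_cN\le CN^2\big(\ell^{-2}+N^{-1/2}\ell^{-1}+\ell N^{-2}\big).$$

Take $\ell\approx N^{3/4}$. ∎

## III. Distribution of the radius of gyration for an ISAW

### A. Optimal density profile

The excess free energy per site at density $\varphi\in[0,1]$ is

$$f(\varphi)=\sup_h\,[h\varphi-\Pi(h)].$$

It is convex and vanishes on $[0,\varphi_*]$. By Eq. (9), $0\le f(\varphi)\le C\varphi^{5/4}$.

Call a profile $\varphi:\mathbb R^3\to[0,1]$ *admissible* if $\int\varphi=N$ and $\int|\mathbf x|^2\varphi\le NR^2$. We first show that the function defined in Eq. (3) satisfies

$$NI(\rho)=\min_{\varphi\ \mathrm{admissible}}\int f(\varphi(\mathbf x))\,d^3x. \tag{10}$$

For $h\ge0$ and $\lambda>0$, the definition of $f$ bounds this integral from below by

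$$\mathcal D(h,\lambda)=N(h-\lambda R^2)-\int\Pi(h-\lambda|\mathbf x|^2)\,d^3x. \tag{11}$$

The last integral equals $\lambda^{-3/2}\Omega(h)$, where $\Omega(h)=2\pi\int_0^h\Pi(u)\sqrt{h-u}\,du$. At the best $\lambda$ it equals $\frac23\lambda NR^2$, and then

$$\mathcal D/N=h-\tfrac53\lambda R^2=h-\rho^{-2/5}G(h). \tag{12}$$

So $\sup\mathcal D=NI(\rho)$.

Put $\rho_2=(\rho_1+\rho_m)/2$. As $h\to\infty$, $G(h)/h\to\rho_m^{2/5}$. For $\rho\le\rho_2$, the maximizers in Eq. (3) are therefore bounded by a constant $h_1$. They satisfy $\lambda R^2\le h$, because $I\ge0$.

Convexity of $\Pi$ gives $G(h)\ge(\rho_m\varphi_*)^{2/5}h$, with equality to first order as $h\to0$. Hence

$$I(\rho)=0\quad\Longleftrightarrow\quad\rho\le\rho_*\equiv\rho_m\varphi_*.$$

For $\rho\le\rho_*$, the uniform ball of density $\varphi_*$ is admissible and has $f=0$. For $\rho>\rho_*$, let $(h,\lambda)$ maximize $\mathcal D$ and set

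$$\varphi(\mathbf x)=\Pi'(h-\lambda|\mathbf x|^2), \tag{13}$$

which is defined almost everywhere. Stationarity of $\mathcal D$ gives $\int\varphi=N$ and $\int|\mathbf x|^2\varphi=NR^2$. This profile saturates the definition of $f$ pointwise, so Eq. (10) follows.

We need two further facts. First, a uniform ball as trial profile, and the maximizer at $\rho'$ as trial value of $h$, give respectively

$$I(\rho)\le C\rho^{1/4},\qquad0\le I(\rho')-I(\rho)\le h_1\big[(\rho'/\rho)^{2/5}-1\big] \tag{14}$$

for $\rho\le\rho'\le\rho_2$.

Second, let $\delta>0$ be small. If $I(\rho)\ge\delta$, then $h\ge\delta$. By Eq. (9), the density (13) is at least $c\delta^4$ on the ball $|\mathbf x|^2\le h/2\lambda$. Since the total mass is $N$, the radius $X$ of the support obeys

$$X^3\le CN\delta^{-4}. \tag{15}$$

If $I(\rho)<\delta$, there is still an admissible profile with $\int f\le\delta N$ that obeys Eq. (15). When $\varphi_*>0$, the optimal profile works, because its density is at least $\varphi_*$ on its support. When $\varphi_*=0$, take the optimal profile at the larger value of $\rho$ where $I=\delta$.

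For the rest of this section we set $\delta=N^{-1/18}$, and take $\ell$ to be an even integer nearest to $\delta^{-5}=\delta N^{1/3}$. Then $\ell\le C\delta R$.

### B. Upper bound

We show that

$$\ln Z_N(R)\le-\mu_cN-NI(\rho)+C\delta N. \tag{16}$$

If $I(\rho)<\delta$, this follows from Eq. (9). Otherwise let $(h,\lambda)$ be optimal. Then $R^3\le X^3\le CN\delta^{-4}$.

Translate each walk with $R_g\le R$ so that its centre of mass is within distance one of the origin. Choose a grid of mesh $\ell$ that separates at most $3N/\ell$ pairs.

We first bound the number $K$ of occupied cubes.

- Those meeting the ball of radius $R/\delta$ number at most $C(R/\delta\ell)^3\le C\delta^3N/\ell$.
- Any other occupied cube contains, together with its 26 neighbours, at least $\ell$ monomers. These lie beyond distance $R/2\delta$, where Chebyshev's inequality allows at most $C\delta^2N$ monomers.

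Hence $K\ell\le C\delta^2N$. The occupied cubes form a connected set, so there are at most $N^CC^K$ choices for the grid and this set.

Let $n_i$ be the number of monomers in cube $i$, and let $v_i$ be the mean of $|\mathbf x|^2$ over that solid cube. Minkowski's inequality gives $\sum n_iv_i\le N(R+C\ell)^2$. Put $h_i=\max(h-\lambda v_i,0)$. Since $\lambda R^2\le h_1$,

$$\sum_ih_in_i\ge N(h-\lambda R^2)-C\delta N.$$

Now apply Eq. (6) with $\mu_i=\mu_c+h_i$, $n=N$ and $J=2$, followed by Eq. (8). Every error term is $O(\delta N)$, so

$$\ln Z_N(R)+\mu_cN+N(h-\lambda R^2)\le(\ell+8)^3\max\sum_i\Pi(h_i)+C\delta N,$$

where the maximum is over grids and sets of cubes. By Jensen's inequality,

$$\ell^3\sum_i\Pi(h_i)\le\int\Pi(h-\lambda|\mathbf x|^2)\,d^3x\le CN.$$

Comparison with Eq. (11) proves Eq. (16).

### C. Lower bound

We now show that

$$\ln Z_N(R)\ge-\mu_cN-NI(\rho)-C\delta N. \tag{17}$$

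*One block.* Use blocks of side $b=\ell+8$. Let $e^{y(n)}$ be the weight at $\mu_c$ of the $n$-site polygons in the central cube of side $\ell+6$, with $y(0)=0$. The concave envelope of $y$ is

$$\hat y(n)=\inf_h\Big\{\max_{n'}\,[y(n')+hn']-hn\Big\}.$$

The inner maximum is always nonnegative. For $h\ge0$, Eq. (8) shows that it is at least $b^3\Pi(h)-C_0(1+h)b^2$, for some constant $C_0$. Consequently, for every $\varphi\in[0,1]$,

$$\hat y\big(\max(\varphi b^3-C_0b^2,0)\big)\ge-b^3f(\varphi)-Cb^2. \tag{18}$$

*Choosing the lengths.* Set $N'=(1+A\delta)N$ and $R'=(1-A'\delta)R$, with constants $A,A'$ to be fixed. For large $N$ we have $N'/R'^3\le\rho_2$. By Sec. III A, there is a profile admissible for $(N',R')$ that obeys Eq. (15) and has $\int f\le NI(\rho)+C\delta N$.

Cover its support by a stack of $q^3$ blocks, with $q$ even and $q^3b^3\le CN\delta^{-4}$. Then $q^3b^2\le C\delta N$. Let $\varphi_i$ and $v_i$ be the means of the profile and of $|\mathbf x|^2$ over block $i$.

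In each block, the envelope in Eq. (18) at $\varphi=\varphi_i$ is attained by a mixture of two allowed lengths, with weights $u_i$ and $1-u_i$. Vary the $u_i$ in $[0,1]$ while keeping fixed the three mixture averages of $\sum n_i$, $\sum n_iv_i$ and $\sum y(n_i)$. At a vertex of this polytope, all but at most three $u_i$ equal $0$ or $1$. This is the Shapley–Folkman argument.

Leave those three blocks empty. This changes $\sum n_i$ and $\sum y(n_i)$ by $O(b^3)=O(\delta^3N)$, and can only decrease $\sum n_iv_i$. Using Jensen's inequality for $f$, we obtain allowed lengths $n_i$ with

$$N'-C\delta N\le\sum n_i\le N',\qquad\sum n_iv_i\le N'(R'+Cb)^2,$$

$$\sum y(n_i)\ge-NI(\rho)-C\delta N.$$

For large $N$, the constants in the first line do not depend on $A$ or $A'$. Fix $A$ so that $\sum n_i\ge N$.

*Making a single walk.* Merge polygons of these lengths by Lemma 1. This adds $O(q^3b)=O(\delta^6N)$ sites. By Eq. (15), each has $|\mathbf x|^2\le CR^2\delta^{-8/3}$. The merged polygon therefore satisfies

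$$\sum|\mathbf x|^2\le N'(R'+C\delta R)^2+C\delta NR^2.$$

Fix $A'$ so that the right side is at most $NR^2$.

Keep $N$ consecutive sites, starting from a fixed backbone site. They form a walk with $R_g\le R$. Only $O(\delta N)$ steps are discarded, which costs a factor $e^{C\delta N}$ in weight and in multiplicity. This proves Eq. (17).

Finally, let $R\to\infty$ in Eq. (17), and use Eqs. (14) and (9). This gives $|\ln Z_N+\mu_cN|\le C\delta N$. Subtracting it from Eqs. (16) and (17) completes the proof of Theorem 1. ∎

Where $I$ is positive it is strictly increasing. There, $NI(\rho)$ is also the leading cost of finding $R_g$ in a narrow window around $R$.

### D. Monomer density and inversion

Fix $\rho\in(\rho_*,\rho_m)$ and a Lipschitz function $V$ of compact support. Repeat Sec. III B with $h-\lambda|\mathbf x|^2$ replaced by $h-\lambda|\mathbf x|^2+sV(\mathbf x/R)$. For the centred chain with monomer positions $\mathbf r_a$, this gives

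$$\limsup_{N\to\infty}\frac1N\ln\Big\langle e^{s\sum_aV(\mathbf r_a/R)}\,\Big|\,R_g\le R\Big\rangle\le\frac sN\int V(\mathbf x/R)\,\varphi(\mathbf x)\,d^3x+o(s).$$

The right side does not depend on $N$. Apply the exponential Chebyshev inequality with both signs of $s$. It shows that **the monomer density of a compressed chain converges in probability to the profile (13)**. This profile is homogeneous only if $\Pi$ is linear on $[0,h]$.

Equation (3) can also be inverted. The integral in Eq. (11) is jointly convex in $(h,\lambda)$, so $G$ is convex. Legendre and Abel inversion then give

$$G(h)=\sup_{0<\rho<\rho_m}\rho^{2/5}[h-I(\rho)],\qquad\Pi(h)=\frac{2}{3\pi^2}\frac{d^2}{dh^2}\int_0^h\frac{[3G(u)/5]^{5/2}}{\sqrt{h-u}}\,du. \tag{19}$$

The size distribution of a single long chain thus determines the whole equation of state of the solution.

## IV. Finite-size corrections on the swollen side

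When $a_1<0<a_2$, Eq. (1) has an isolated minimum in $t$. It then assigns a cost proportional to $N$ to swelling a globule by a fixed factor. The true cost is smaller even than the surface term $N^{2/3}$.

**Theorem 2.** *(i) For every $\varepsilon$, all large $N$ and $1\le R\le N/30$,*

$$\mathcal P_N(R_g\ge R)\ge\exp[-C(NR^2)^{1/3}]. \tag{20}$$

*At $R=rN^{1/3}$ the cost is therefore $O(N^{5/9})$.*

*(ii) If $\varphi_*>0$, then for every $r>0$ and all large $N$,*

$$\frac1N\sum_{N\le N'<2N}-\ln\mathcal P_{N'}\big(R_g\ge rN'^{1/3}\big)\le C_rN^{10/21}. \tag{21}$$

*Proof of (i).* Let $D=\lceil2(NR^2)^{1/3}\rceil\le N/4$, and take a walk of $N-2D$ sites. Its highest plane contains a bond or an end. Replace the bond by a vertical hairpin of height $D$, or prolong the end by $2D$ vertical steps.

At least $D$ monomers now lie $D/2$ or more above at least $N/2$ others. Since $R_g^2=N^{-2}\sum_{a<a'}|\mathbf r_a-\mathbf r_{a'}|^2$, we get $R_g^2\ge D^3/8N\ge R^2$. The map is at most three-to-one and changes the weight by at most $C^D$. Deleting the last $2D$ steps shows that $Z_N\le C^DZ_{N-2D}$, and Eq. (20) follows.

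*Proof of (ii).* Apply Eq. (18), which holds for any even $\ell$, at $\varphi=\varphi_*$, where $f=0$. In the resulting mixture, lengths of at least $cb^3$ carry weight at least $c$. All lengths satisfy $y\le Cb$, by Eq. (8). So for every large even $b$ there is a length $n$ with

$$cb^3\le n\le b^3,\qquad y(n)\ge-Cb^2.$$

Put $\zeta_N=\ln Z_N+\mu_cN$. Merge $\lceil N/n\rceil$ such polygons with $b\approx N^{1/4}$ by Lemma 1, and discard the surplus steps. This gives $\zeta_N\ge-CN^{3/4}$. With Eq. (9), $|\zeta_N|\le CN^{3/4}$.

Now choose $b\approx N^{5/21}$, so that $n$ is of order $N^{5/7}$. Take a walk of $N'-n$ sites and a polygon of $n$ sites. If the highest plane of the walk contains no bond, add a horizontal step at the end lying there.

Place the polygon at height $D$ above the walk, with one of its lowest bonds facing a highest bond of the walk. A quarter turn may be needed. Apply a ladder move, and delete at most $2D$ final steps to restore the length $N'$.

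If $D\le n/4$, at least half of each part remains, so $R_g^2\ge nD^2/8N'$. This exceeds $r^2N'^{2/3}$ for a suitable $D$ of order $N^{10/21}$. The change of weight and the multiplicity are at most $N^CC^D$. As $b^2$ is also of order $N^{10/21}$,

$$-\ln\mathcal P_{N'}\big(R_g\ge rN'^{1/3}\big)\le\zeta_{N'}-\zeta_{N'-n}+C_rN^{10/21}.$$

The differences telescope when summed over $N'$. Their average is $O(nN^{-1/4})=O(N^{13/28})$, and $13/28<10/21$. ∎

The conformation used in (ii) is a globule with a small tethered satellite, a relative of the tadpoles of stretched globules [15]. Its size $n$ balances a surface cost $n^{2/3}$ against a tether cost $D$ at fixed $nD^2$. This suggests that the exponent $10/21$ is sharp, but we have proved only the stated inequality.

## V. Application: explicit free energies across the $\Theta$-point

We now evaluate Eq. (3). The equations of state used as inputs are standard predictions of polymer theory. They have not been proved for the lattice model, and the resulting formulas are conditional on them.

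### A. Power laws

Suppose that $f(\rho z)/f(\rho)\to z^{1+g}$ as $\rho\to0$, for some $g>0$ and every $z>0$. This allows logarithmic factors. Then

$$I(\rho)\sim C_g\frac{f(\rho)}{\rho},\qquad C_g=\frac{2g+2}{5g+2}\left[\frac{\Gamma(\frac52+\frac1g)}{\Gamma(1+\frac1g)}\Big(\frac{3g}{\pi(5g+2)}\Big)^{3/2}\right]^g. \tag{22}$$

For a pure power $f=a\varphi^{1+g}$, Eq. (13) gives $\varphi=\varphi_0(1-|\mathbf x|^2/X^2)^{1/g}$. Beta integrals then yield

$$N=\pi^{3/2}\varphi_0X^3\frac{\Gamma(1+\frac1g)}{\Gamma(\frac52+\frac1g)},\qquad R^2=\frac{3gX^2}{5g+2},\qquad I=\frac{2g+2}{5g+2}\,a\varphi_0^g.$$

Eliminating $X$ and $\varphi_0$ gives Eq. (22).

In the general case, rescale lengths by $R$ and densities by $\rho$. The convex functions $f(\rho z)/f(\rho)$ and their Legendre transforms converge locally uniformly. The pure-power profile in Eq. (10) and its multipliers in Eq. (11) then give matching bounds.

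In good solvent, the des Cloizeaux law [16] states that the osmotic pressure is $ga\varphi^{1+g}$, with $g=1/(3\nu-1)$. With $\nu=0.5876$ [17],

$$-\ln\mathcal P_N(R_g\le R)\simeq0.0476\,aNt. \tag{23}$$

The exponent is Lhuillier's [2]. The amplitude, which Eq. (1) leaves to a fit, is now fixed by the bulk pressure. It is about 15% below the homogeneous value $a\rho_m^{-g}$.

### B. The $\Theta$-point

Tricritical theory [18,19] describes the chain by a zero-component field with interaction $w_3(\phi^2)^3/6!$. Here $\phi^2/2=(R_0^2/N)\varphi$, where $R_0^2\propto N$ is the mean square radius of gyration at $\Theta$.

At length scale $\xi$, the coupling is $w_3\simeq120\pi^2/(11\ln\xi)$; see Eqs. (7) and (33) of Ref. [19]. The correlation length is $\xi\sim1/\varphi$ up to logarithms, so

$$f(\varphi)\simeq\frac{4\pi^2}{33}\Big(\frac{R_0^2}{N}\Big)^3\frac{\varphi^3}{\ln(1/\varphi)}.$$

Equation (22) applies with $g=2$, for which $C_2=\pi^{-4}$. We obtain

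$$-\ln\mathcal P_N(R_g\le R)\simeq\frac{4}{33\pi^2}\,\frac{(R_0/R)^6}{\ln(R^3/N)}. \tag{24}$$

This law has no free parameter, and its scaling variable $R/N^{1/2}$ has $\nu_\theta=1/2$. In terms of $t$, it replaces $t^2$ by $t^{2(3\nu-1)}\simeq t^{1.53}$, divided by a logarithm. Ref. [4] anticipated this exponent, without the logarithm or the amplitude.

Theorem 1 justifies Eqs. (23) and (24) as $\rho\to0$, provided $I(\rho)\gg N^{-1/18}$. Subleading logarithms are expected to be large at accessible chain lengths [19].

### C. Coil-globule crossover

Near $\Theta$, neglecting logarithms, the bulk free energy is $B_2\varphi^2+B_3\varphi^3$ with $B_3>0$. For $B_2<0$, convexity requires

$$f=B_3\varphi(\varphi-\varphi_*)^2\quad\text{for }\varphi\ge\varphi_*=-B_2/2B_3,$$

and $f=0$ below $\varphi_*$.

Put $\sigma=1$ if $B_2>0$ and $\sigma=-2$ if $B_2<0$. For $0<\theta<\pi/2$, define $\alpha=B_2/(3B_3\sigma\cos\theta)$. The equation $f'(\varphi)=h-\lambda|\mathbf x|^2$ is solved by

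$$\varphi=\alpha(\cos\vartheta-\sigma\cos\theta),\qquad|\mathbf x|=Y\sin\vartheta,\qquad0\le\vartheta\le\theta,$$

with $\lambda Y^2=3B_3\alpha^2$ and $h=3B_3\alpha^2\sin^2\theta$.

The constraints read $N=4\pi\alpha Y^3M_2$ and $R^2=Y^2M_4/M_2$. With $U=(4\theta-\sin4\theta)/32$, the two moments are

$$M_2=U-\frac\sigma3\cos\theta\sin^3\theta,\qquad M_4=\frac U2-\frac16\cos^3\theta\sin^3\theta-\frac\sigma5\cos\theta\sin^5\theta.$$

Equation (12) then gives the whole curve in parametric form:

$$\rho=4\pi\alpha\,\frac{M_2^{5/2}}{M_4^{3/2}},\qquad I=3B_3\alpha^2\Big(\sin^2\theta-\frac{5M_4}{3M_2}\Big). \tag{25}$$

For $\theta\to\pi/2$ we recover $I=B_3\rho^2/\pi^4$. For $B_2<0$ and $\theta\to0$, the curve ends at $\rho_*$, and $I=0$ for all smaller $\rho$.

More generally, suppose that $\Pi(h)=\varphi_*h+\chi h^2/2+o(h^2)$ with $\varphi_*,\chi>0$. Expanding Eq. (3) gives

$$I(\rho)\simeq\frac7{10}\,\frac{\varphi_*}{2\chi}\Big(\frac{\rho}{\rho_*}-1\Big)^2\qquad(\rho\downarrow\rho_*). \tag{26}$$

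The stiffness of a globule under compression is thus exactly $7/10$ of the homogeneous value.

## VI. Conclusions

We have proved that the extensive free energy of the cubic-lattice ISAW at fixed radius of gyration is given by Eq. (3), at every contact energy. It replaces the postulated terms $a_1Nt+a_2Nt^2$ of Eq. (1) and needs no assumption of homogeneity or analyticity. It also links single-chain statistics to the bulk equation of state in both directions. In the globule phase, Theorem 2 shows that Eq. (1) cannot describe the swollen tail of long chains.

The result has limits. The error bound $N^{17/18}$ is certainly not optimal. It does not resolve the surface term, the stretching term or the central peak of the distribution, for which the fits of Ref. [4] remain the practical description. We have not located the $\Theta$-point, and we have made no comparison with simulations.

Equations (23)–(26) could be tested by sampling chains with a bias on $R_g^2$ and measuring the osmotic pressure independently.
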